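\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem*{PropD}{Proposition D}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\OO}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Imm}{Im}

\title{Rational Models of Three-dimensional CM Abelian Varieties without Hecke Characters}
\author{Claude}
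\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chun listed 37 sextic CM fields in connection with CM abelian threefolds whose field of moduli is $\Q$. Shang's main theorem asserts that 28 of the corresponding isogeny classes have $\Q$-models and that the other nine do not. The second assertion is false: all 37 have $\Q$-models, as K{\i}l{\i}\c{c}er, Labrande, Lercier, Ritzenthaler, Sijsling and Streng had shown by way of curves of genus three. We give a short proof of the corrected theorem which treats all the fields at once. Its tools are Hasse's norm theorem, Hilbert's Theorem 90 and Weil descent. We also determine which varieties with maximal endomorphism ring in each isogeny class have $\Q$-models.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve with complex multiplication by a maximal order of class number one can be defined over $\Q$ for two reasons. It is the only curve of its kind, so it is isomorphic to all its conjugates; and an elliptic curve always descends to its field of moduli. In higher dimension both steps need an argument.

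For surfaces they were carried out by Murabayashi and Umegaki \cite{MU} and by Murabayashi \cite{Mur}. For simple threefolds with multiplication by the maximal order of a field $K$, Chun showed that a rational field of moduli forces $K$ to be one of the 37 cyclic fields listed in the Appendix (see \cite[Theorem 2.1]{Sha}). Shang's main theorem \cite[Theorem 3.3]{Sha} states that such a threefold has a $\Q$-model if and only if the number of roots of unity in $K$ is not six. His proof constructs Hecke characters case by case and appeals to theorems of Shimura and Yoshida.

That theorem is false as stated. The nine fields with six roots of unity also give $\Q$-models; we locate the error in Remark \ref{rem:error}. In addition, for eleven of the fields only a quarter of the threefolds have $\Q$-models, so the positive assertion has to be read up to isogeny, as it is in Shang's abstract.

The existence of $\Q$-models for all 37 fields is due to K{\i}l{\i}\c{c}er, Labrande, Lercier, Ritzenthaler, Sijsling and Streng \cite[Theorem 1.1]{KLLRSS}, and theirs is the shortest earlier proof we know. It takes from K{\i}l{\i}\c{c}er's thesis \cite[Theorem 4.1.1]{Kil}, which rests on the main theorem of complex multiplication, a principally polarized threefold with field of moduli $\Q$. It then writes this threefold as a Jacobian and applies Torelli's theorem, a result of Weng on hyperelliptic curves, and the case-by-case descent theory of curves of genus three.

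In this paper we prove the corrected theorem (Theorem \ref{thm:main}) by the two steps that work for elliptic curves. First, exactly one polarized threefold has a certain prescribed Weil pairing on its Tate module, and the prescription is Galois invariant. Second, the automorphisms of this threefold act faithfully on its holomorphic $3$-forms, so a well-chosen $3$-form selects a descent datum. We need no Hecke characters, no curves, and no form of the main theorem of complex multiplication. From the earlier papers we take only the list of fields and their class numbers.

The ingredients have precedents. Descent in odd dimension goes back to Shimura \cite{Shi72}, and the principle behind our second step, that a faithful determinant character removes the obstruction, is a special case of the criteria of Bresciani, Vistoli and Yang \cite[\S\S 6--7]{BVY}. Comparing polarizations of conjugate varieties through the Weil pairing is an idea found in Tate's work on complex multiplication (see \cite{Mil}), and sorting abelian varieties by their Hermitian Tate modules is standard for unitary Shimura varieties (see \cite{KR}). Lemma \ref{lem:amb} is the classical count of ambiguous ideal classes, which plays a similar role in \cite{Kil}.

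\medskip
\textbf{Notation:} Throughout, $K\subset\C$ is a cyclic sextic CM field and $G=\Gal(K/\Q)=\langle\sigma\rangle$, so that $\sigma^3$ is complex conjugation $a\mapsto\bar a$. Its subfields of degrees three and two are $F$ and $F_0$. The discriminant of $F_0$ is $-D$, and $\delta$ is the square root of $-D$ with $\Imm\delta<0$; note that $\sigma\delta=-\delta$. The symbols $\OO_k$, $W_k$, $C_k$, $h_k$, $k_\A^\times$ stand for the integers, roots of unity, class group, class number and ideles of a number field $k$, and $\Oh_k=\OO_k\otimes\Zh$. We write $\Tr$ for $\Tr_{K/\Q}$ and for its extension to finite adeles, and $\chi:\Gal(\Qb/\Q)\to\Zh^\times$ for the cyclotomic character.

Put $\Phi=\{1,\sigma,\sigma^2\}$. A pair $(A,\theta)$ \emph{of type} $(K,\Phi)$ is a complex abelian threefold $A$ with an embedding $\theta:\OO_K\to\End(A)$ which acts on the Lie algebra through $\Phi$. Composing $\theta$ with elements of $G$ produces the $G$-translates of $\Phi$, so these need no separate treatment. A \emph{triple} $P=(A,\lambda,\theta)$ is such a pair together with a polarization $\lambda$.

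\section{Preliminaries}

We collect the classical results that will be used. The first is the elementary part of the theory of complex multiplication. It applies because $\Phi$ has trivial stabilizer in $G$, and is therefore primitive.

\begin{Th}[{\cite[Chapters II--IV]{Shi98}, \cite[Chapter 1]{Lang}}]\label{thm:cm}
\textbf{i)} Up to isomorphism, the pairs of type $(K,\Phi)$ are the tori $A_J=\C^3/\Phi(J)$, where $J$ is a fractional ideal of $K$. They are simple and mutually isogenous, and $\End(A_J)=\OO_K$.

\textbf{ii)} The polarizations of $A_J$ are given by the Riemann forms $\Tr(\eta a\bar b)$, where $\eta\in K$ satisfies $\bar\eta=-\eta$, $\Imm\varphi(\eta)>0$ for all $\varphi\in\Phi$, and $\Tr(\eta J\bar J)\subset\Z$. Denote the resulting triple by $P(\eta,J)$.

\textbf{iii)} The isomorphisms of pairs $A_J\to A_{J'}$ are the multiplications by those $\alpha\in K^\times$ with $\alpha J=J'$. Such a map is an isomorphism $P(\eta,J)\to P(\eta',J')$ exactly when $\eta=\eta'\alpha\bar\alpha$.

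\textbf{iv)} Triples, and homomorphisms between their varieties, can be defined over $\Qb$.
\end{Th}

\begin{Rem}\label{rem:conj}
We regard triples as objects over $\Qb$. For $\tau\in\Gal(\Qb/\Q)$ put
\[
\tau P=(\tau A,\tau\lambda,\theta^\tau),\qquad \theta^\tau(a)=\tau\big(\theta(\tau^{-1}a)\big).
\]
The eigenvalues of $\theta^\tau(a)$ on the Lie algebra are $\tau\varphi\tau^{-1}(a)=\varphi(a)$ for $\varphi\in\Phi$, so $\tau P$ is again of type $(K,\Phi)$. We say that $(A,\lambda)$ has \emph{field of moduli} $\Q$ if $(\tau A,\tau\lambda)\cong(A,\lambda)$ for all $\tau$.

Since $\Phi$ has trivial stabilizer, $A$ carries only one $\theta$ of type $\Phi$. Hence every isomorphism between such varieties respects $\theta$. If $A$ is defined over $\Q$, it also follows that $\theta^\tau=\theta$, that is,
\begin{equation}\label{eq:equiv}
\tau(\theta(a))=\theta(\tau a).
\end{equation}
In particular $\theta$ is then defined over $K$, so a $\Q$-model of $A$ is a $\Q$-model of $(A,\theta)$ in the sense of \cite{Sha}.
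\end{Rem}

\begin{Th}[{\cite[\S\S 20, 24]{Mum}}]\label{thm:pairing}
Let $T(A)=\varprojlim A[n]$, so that $T(A_J)=J\otimes\Zh$. With a suitable fixed identification $\Zh(1)=\Zh$, the Weil pairing $e:T(A)\times T(A)\to\Zh$ of a polarization is the $\Zh$-linear extension of its Riemann form. The bijection $\tau:T(A)\to T(\tau A)$ satisfies $e(\tau x,\tau y)=\chi(\tau)e(x,y)$.
\end{Th}

From class field theory we need only the quadratic case.

\begin{Th}[{\cite[Chapters VI, VII]{CF}}]\label{thm:cft}
\textbf{i)} An idele of $F$ lies in $F^\times N_{K/F}(K_\A^\times)$ if and only if it fails to be a local norm from $K$ at an even number of places.

\textbf{ii)} (Hasse) An element of $F^\times$ which is everywhere a local norm from $K$ is a norm from $K^\times$.

\textbf{iii)} Let $\epsilon:\Zh^\times\to\{\pm1\}$ be the character with $\tau\delta=\epsilon(\chi(\tau))\delta$. For each prime $\ell$, the norms from $(\OO_{F_0}\otimes\Z_\ell)^\times$ form the kernel of $\epsilon|_{\Z_\ell^\times}$. This restriction is trivial if $\ell\nmid D$.
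\end{Th}

\begin{Th}[{Weil \cite{Weil}}]\label{thm:weil}
Let $(A,\lambda)$ be a polarized abelian variety over a number field. Suppose that isomorphisms $f_\tau:(\tau A,\tau\lambda)\to(A,\lambda)$ are given for $\tau\in\Gal(\Qb/\Q)$, that $f_{\tau\upsilon}=f_\tau\circ\tau(f_\upsilon)$, and that $f_\tau$ is the identity for all $\tau$ in some open subgroup. Then $(A,\lambda)$ has a model over $\Q$.
\end{Th}

\begin{Rem}\label{rem:fields}
The following two properties, which can be read off the Appendix, are all that we use about the 37 fields.
\begin{itemize}
\item[\textbf{a)}] $D$ is a power of a single prime $q$.
\item[\textbf{b)}] $h_F\in\{1,3\}$. Either $h_K=h_F$, or $h_K=4h_F$ and $q$ splits completely in $F$.
\end{itemize}
As $K=FF_0$ and $[F:\Q]$ is odd, the primes of $F$ that ramify in $K$ are exactly those above $q$. If $t$ is their number, then $h_K\le 2^{t-1}h_F$ by \textbf{b)}.
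\end{Rem}

\section{Main Results}

\begin{Th}\label{thm:moduli}
For each of the 37 fields $K$ there is a triple $(A,\lambda,\theta)$ of type $(K,\Phi)$ such that $(A,\lambda)$ has field of moduli $\Q$.
\end{Th}

\begin{proof}
Proposition \ref{prop:unique} shows that there is exactly one \emph{normalized} triple up to isomorphism, and Proposition \ref{prop:stable} shows that its conjugates are normalized.
\end{proof}

The passage from a field of moduli to a model requires no hypothesis on class numbers or on $W_K$. It is proved at the end of Section \ref{sec:proofs}.

\begin{PropD}
Let $K$ be any cyclic sextic CM field and let $(A,\lambda,\theta)$ be a triple of type $(K,\Phi)$. If $(A,\lambda)$ has field of moduli $\Q$, then it has a model over $\Q$.
\end{PropD}

Here is the corrected form of \cite[Theorem 3.3]{Sha}.

\begin{Th}\label{thm:main}
Let $K$ be any of the 37 fields.
\begin{itemize}
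\item[\textbf{i)}] Some pair $A_{J_0}$ of type $(K,\Phi)$ has a $\Q$-model. Thus all 37 isogeny classes have $\Q$-models, including the nine with $|W_K|=6$.
\item[\textbf{ii)}] The pair $A_J$ has a $\Q$-model if and only if the class of $J_0J^{-1}$ lies in the image of $C_F$ in $C_K$. This happens for exactly $h_F$ of the $h_K$ isomorphism classes, and so for all of them when $h_K=h_F$.
\end{itemize}
\end{Th}

\begin{proof}
Part \textbf{i)} is Theorem \ref{thm:moduli} combined with Proposition D.

For \textbf{ii)}, let $A$ be a $\Q$-model of $A_{J_0}$. For an integral ideal $\fa$ put $B_\fa=A/A[\fa]\cong A_{\fa^{-1}J_0}$. Every pair of type $(K,\Phi)$ is isomorphic to some $B_\fa$. By \eqref{eq:equiv} we have $\tau(A[\fa])=A[\tau\fa]$, and hence $\tau B_\fa\cong B_{\tau\fa}$. If $B_\fa$ has a $\Q$-model, then $B_{\tau\fa}\cong B_\fa$ for all $\tau$, so the class of $\fa$ is fixed by $G$. Conversely, if the ideal $\fa$ is itself $G$-stable, then $A[\fa]$ is Galois stable and $B_\fa$ is defined over $\Q$. Lemma \ref{lem:fixed} completes the proof.
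\end{proof}

\begin{Rem}
The 37 fields give 96 threefolds in all, and $17+27+10+3=57$ of them have $\Q$-models. That no other field occurs is the theorem of Chun quoted in the Introduction (see also \cite{Kil}). It is independent of Theorem \ref{thm:main}, and we neither use nor reprove it.
\end{Rem}

\begin{Rem}\label{rem:error}
The error in \cite{Sha} is in case i) of the proof of Proposition 4.17, which is meant to exclude a certain Hecke character $\psi$ when $|W_K|=6$. Let $\zeta\in K$ be a primitive cube root of unity, and let $\fp$ be a prime of $F$ that splits as $\fP_1\fP_2$ in $K$. The equality $\psi_{\fP_1}(\zeta)\psi_{\fP_2}(\zeta)=1$ is deduced there from the known restriction of $\psi$ to $F_\A^\times$. That restriction only controls the diagonal of $K_{\fP_1}^\times\times K_{\fP_2}^\times=F_\fp^\times\times F_\fp^\times$. The components of $\zeta$ are $(z,z^{-1})$ with $z$ of order three, so $\zeta$ is not on the diagonal. In fact the required character exists for all 37 fields, by Theorem \ref{thm:main} and the theorem of Yoshida quoted in \cite[Theorem 2.7]{Sha}.
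\end{Rem}

\section{Tate Modules and Holomorphic Three-forms}\label{sec:proofs}

Until the proof of Proposition D, the field $K$ is one of the 37. We begin with its class group.

\begin{Lem}\label{lem:amb}
Every ideal class of $K$ contains an ideal $\fa$ with $\bar\fa=\fa$.
\end{Lem}

\begin{proof}
Let $I$ be the group of fractional ideals with $\bar\fa=\fa$, let $I'$ be the subgroup of its principal ideals, and let $I''$ be the subgroup of those with a generator in $F$. The group $I$ is generated by the ideals of $F$ and the $t$ ramified primes, so $[I:I'']=2^th_F$.

If $(\alpha)\in I'$, then $\alpha/\bar\alpha$ is a unit all of whose conjugates have absolute value one, so it lies in $W_K$. If it is the square of some $\zeta\in W_K$, then $\alpha/\zeta\in F$ and $(\alpha)\in I''$. Therefore $[I':I'']\le[W_K:W_K^2]=2$. The subgroup $I/I'$ of $C_K$ thus has order at least $2^{t-1}h_F\ge h_K$.
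\end{proof}

The next lemma is needed only for part \textbf{ii)} of Theorem \ref{thm:main}.

\begin{Lem}\label{lem:fixed}
The map $C_F\to C_K$ is injective. Its image is the group of $G$-fixed classes, and each of these classes contains a $G$-stable integral ideal.
\end{Lem}

\begin{proof}
Taking norms shows that the kernel is killed by $2$, so it is trivial because $h_F$ is odd. The group $\Gal(F/\Q)$ of order three acts trivially on $C_F$, which has order at most three. Hence every ideal $\fa$ of $F$ satisfies $\sigma\fa=\gamma\fa$ for some $\gamma\in F^\times$ of norm $\pm1$. Changing the sign of $\gamma$ if necessary, we may assume that the norm is $1$. By Hilbert's Theorem 90, $\gamma=\mu/\sigma\mu$ with $\mu\in F^\times$. Then $\mu\fa$ is $G$-stable, and a rational multiple of it is integral.

It remains to see that $G$ fixes no nontrivial element of $C_K/C_F$. We may assume that this group has order four. By Lemma \ref{lem:amb} it is generated by the three ramified primes, whose classes have order at most two and are permuted cyclically by $\sigma$. These classes cannot all be equal, so they are the three nontrivial elements, and none is fixed.
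\end{proof}

Call a triple \emph{normalized} if $T(A)$ has a generator $x$ over $\Oh_K$ such that
\[
e(ax,bx)=\Tr(\delta a\bar b)\qquad\text{for all } a,b\in\Oh_K .
\]
By Theorem \ref{thm:pairing} and the nondegeneracy of the trace, $P(\eta,J)$ is normalized if and only if there is a finite idele $x$ of $K$ with
\begin{equation}\label{eq:norm}
J\otimes\Zh=x\Oh_K\qquad\text{and}\qquad \eta\,x\bar x=\delta .
\end{equation}

\begin{Prop}\label{prop:unique}
Up to isomorphism there is exactly one normalized triple.
\end{Prop}

\begin{proof}
\emph{Existence.} At the embeddings $1,\sigma,\sigma^2$ the imaginary part of $\delta$ has signs $-,+,-$. Consider the idele of $F$ with components $-1,1,-1$ at the corresponding real places and $1$ at all finite places. It fails to be a local norm at exactly two places, so by Theorem \ref{thm:cft} \textbf{i)} it equals $\beta z\bar z$ with $\beta\in F^\times$ and $z\in K_\A^\times$. Thus $\beta$ has signs $-,+,-$, and the finite part $x$ of $z$ satisfies $\beta x\bar x=1$.

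Put $\eta=\beta\delta$ and let $J$ be the ideal of $x$. Then \eqref{eq:norm} holds, $\bar\eta=-\eta$, and $\Imm\varphi(\eta)>0$ for $\varphi\in\Phi$. Moreover $\Tr(\eta J\bar J)\subset\Q\cap\Tr(\delta\Oh_K)\subset\Z$. So $P(\eta,J)$ is a normalized triple.

\emph{Uniqueness.} Let $P(\eta,J)$ and $P(\eta',J')$ both be normalized. The element $\eta'/\eta$ of $F$ is totally positive, and by \eqref{eq:norm} it is a local norm at every finite place. By Hasse's theorem $\eta'=\eta\alpha\bar\alpha$ for some $\alpha\in K^\times$. Since $P(\eta',J')\cong P(\eta,\alpha J')$, we may assume that $\eta'=\eta$.

Now \eqref{eq:norm} shows that $\fb=J'J^{-1}$ satisfies $\fb\bar\fb=\OO_K$. Hence $\fb=\fa\bar\fa^{-1}$, where $\fa$ is the numerator of $\fb$. By Lemma \ref{lem:amb} we can write $\fa=\gamma\fa_0$ with $\gamma\in K^\times$ and $\bar\fa_0=\fa_0$. Then $J'=(\gamma/\bar\gamma)J$. As $\gamma/\bar\gamma$ has norm one to $F$, multiplication by it is an isomorphism $P(\eta,J)\to P(\eta,J')$.
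\end{proof}

\begin{Prop}\label{prop:stable}
If $P$ is normalized, then so is $\tau P$ for every $\tau\in\Gal(\Qb/\Q)$.
\end{Prop}

\begin{proof}
Let $x$ be a generator of $T(A)$ as in the definition. Then $y=\tau x$ generates $T(\tau A)$, and $\theta^\tau(a)y=\tau(\theta(\tau^{-1}a)x)$. By Theorem \ref{thm:pairing},
\[
e(ay,by)=\chi(\tau)\Tr\big(\delta\cdot\tau^{-1}(a\bar b)\big)=\Tr(c\,\delta a\bar b),\qquad\text{where } c=\epsilon(\chi(\tau))\,\chi(\tau)\in\Zh^\times .
\]
Since $F_0$ is imaginary we have $\epsilon(-1)=-1$, and so $\epsilon(c)=1$. Only the prime $q$ divides $D$, so $\epsilon(c)$ depends only on the $q$-component of $c$. By Theorem \ref{thm:cft} \textbf{iii)}, every component of $c$ is therefore the norm of a unit, and $c=u\bar u$ with $u\in\Oh_{F_0}^\times$. The generator $u^{-1}y$ shows that $\tau P$ is normalized.
\end{proof}

This finishes the proof of Theorem \ref{thm:moduli}. We turn to descent, where $K$ may be any cyclic sextic CM field. Put $w=|W_K|$.

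\begin{Lem}\label{lem:faithful}
For any triple, the action on the line $H^0(A,\Omega^3)$ identifies the automorphism group of $(A,\lambda)$ with the group of $w$-th roots of unity.
\end{Lem}

\begin{proof}
The automorphisms are the units $\zeta\in\OO_K^\times$ with $\zeta\bar\zeta=1$, that is, the elements of $W_K$. Such an element acts on $3$-forms by $\nu(\zeta)=\zeta\cdot\sigma\zeta\cdot\sigma^2\zeta$. If $\nu(\zeta)=1$, then
\[
1=\nu(\zeta)/\sigma(\nu(\zeta))=\zeta/\bar\zeta=\zeta^2 ,
\]
so $\zeta=\pm1$. Since $\nu(-1)=-1$, the character $\nu$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition D]
Fix a nonzero holomorphic $3$-form $\omega_0$ on $A$ over $\Qb$. Choose a finite Galois extension $M/\Q$ over which $A$, $\lambda$, $\omega_0$ and the finitely many isomorphisms between conjugates of $(A,\lambda)$ are defined.

For each $\tau$ there is an isomorphism $f:(\tau A,\tau\lambda)\to(A,\lambda)$, and $f^*\omega_0=r\cdot\tau\omega_0$ with $r\in M^\times$. By Lemma \ref{lem:faithful}, $c_\tau=r^w$ does not depend on $f$, and $f\mapsto r$ is a bijection from the set of these isomorphisms onto the $w$-th roots of $c_\tau$. Clearly $c_\tau$ depends only on $\tau|_M$. If $f'$ is an isomorphism for $\upsilon$ with scalar $r'$, then $f\circ\tau(f')$ is an isomorphism for $\tau\upsilon$ with scalar $r\,\tau(r')$. Hence $c_{\tau\upsilon}=c_\tau\,\tau(c_\upsilon)$, and Hilbert's Theorem 90 gives $b\in M^\times$ with $c_\tau=\tau(b)/b$.

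Take $s\in\Qb$ with $s^w=b$ and put $\omega=s\omega_0$. The equation $f^*\omega=\tau\omega$ says that $r=\tau(s)/s$, and this number is a $w$-th root of $c_\tau$. So for every $\tau$ there is exactly one isomorphism
\[
f_\tau:(\tau A,\tau\lambda)\to(A,\lambda)\qquad\text{with}\qquad f_\tau^*\omega=\tau\omega .
\]
By uniqueness, $f_{\tau\upsilon}=f_\tau\circ\tau(f_\upsilon)$, and $f_\tau$ is the identity whenever $\tau$ fixes $M(s)$. Theorem \ref{thm:weil} now provides the model.
\end{proof}

\section{Future Directions}

The proof of Proposition D applies to any polarized abelian variety whose automorphisms act faithfully on the forms of top degree. In even dimension $-1$ acts trivially on these forms, and Shimura \cite{Shi72} showed that descent can fail there. It would be interesting to find, for CM fourfolds, a substitute for the $3$-form that avoids the construction of Hecke characters.

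Our argument also says nothing about the conductors of the models. It is natural to ask whether the twists of least conductor can be recognized from the form $\omega$, in particular for the nine fields with $|W_K|=6$, for which \cite{Sha} records no conductors.

\section*{Appendix}

The fields are $K=F(\sqrt{-D})$. They are taken, with their class numbers, from \cite[Tables 1--4]{Sha}; the same fields and the ratios $h_K/h_F$ appear in \cite[Table 1]{KLLRSS}. When the conductor $f_F$ of $F$ is a prime or $9$, the field $F$ is the cubic subfield of the $f_F$-th cyclotomic field. Otherwise we give a defining polynomial.

\begin{table}[H]
\caption{The 17 fields with $h_K=h_F=1$}
\begin{tabular}{c|cccccccc}
\hline
$D$ & 3 & 4 & 7 & 8 & 11 & 19 & 43 & 67\\
\hline
$f_F$ & 7, 9, 13, 31, 43 & 7, 9, 19 & 7, 9, 13 & 7, 13 & 7 & 19 & 43 & 67\\
\hline
\end{tabular}
\end{table}

\begin{table}[H]
\caption{The 9 fields with $h_K=h_F=3$}
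\begin{tabular}{c|l}
\hline
$D$ & polynomials defining $F$\\
\hline
3 & $x^3-21x-28$,\quad $x^3-21x+35$,\quad $x^3-39x+26$\\
7 & $x^3-21x+35$,\quad $x^3-x^2-30x-27$,\quad $x^3-x^2-44x-69$,\quad $x^3-x^2-72x+225$\\
19 & $x^3-57x-152$,\quad $x^3-x^2-82x+64$\\
\hline
\end{tabular}
\end{table}

\begin{table}[H]
\caption{The 10 fields with $h_K=4$ and $h_F=1$}\label{tab:3}
\begin{tabular}{c|cccccccccc}
\hline
$D$ & 3 & 3 & 4 & 4 & 7 & 7 & 8 & 11 & 11 & 19\\
$f_F$ & 61 & 67 & 31 & 43 & 19 & 73 & 31 & 19 & 43 & 9\\
\hline
$m$ & 4 & 18 & 4 & 20 & 4 & 13 & 4 & 5 & 10 & 1\\
\hline
\end{tabular}
\end{table}

In Table \ref{tab:3} we have $q\equiv m^3\pmod{f_F}$, so $q$ splits completely in $F$. The one remaining field has $h_K=12$, $h_F=3$ and $D=4$, with $F$ defined by $x^3-21x-28$. This polynomial is $x(x+1)^2$ modulo $2$, so it has a root in $\Q_2$ by Hensel's lemma, and $2$ splits completely in the Galois field $F$.

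\end{document}
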